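\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}_{\mathbf{h}}}
\newcommand{\Yh}{\mathcal{Y}_{\mathbf{h}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}_{-\mathbf{1}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\half}{-\mathbf{\frac{1}{2}}}
\newcommand{\ula}{\underline{\lambda}}
\newcommand{\uka}{\underline{\kappa}}
\newcommand{\EG}{\mathsf{EG}}
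\newcommand{\quot}{\underline{\mathsf{Quot}}}
\newcommand{\core}{\mathsf{Core}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[$\C^*$-fixed points via tautological characters]{$\C^*$-fixed points in generalized Calogero-Moser spaces and Hilbert schemes via tautological characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula, stated by Gordon and proved by Prze\'zdziecki, which matches the $\C^*$-fixed points of a smooth Calogero-Moser space of type $G(l,1,n)$ with those of cyclic quiver varieties and Hilbert schemes. We follow one invariant, the character of the tautological bundle at a fixed point, through all the maps involved. On the Cherednik side this character is a ratio of Schur functions, which we evaluate with the Jacobi-Trudi determinant.
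\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The rational Cherednik algebra $\HH$ of the group $\Gamma_n=(\Z/l\Z)\wr S_n$, taken at $t=0$, is a finite module over its centre. The spectrum $\Yh$ of the centre is a generalized Calogero-Moser space, and Etingof and Ginzburg \cite{EG} realized it as a variety of representations of a cyclic quiver. Gordon \cite{Go2} composed their isomorphism with Nakajima's reflection functors \cite{Nak} and a hyper-K\"ahler rotation, obtaining a chain of $U(1)$-equivariant diffeomorphisms
\begin{equation}\label{chain}
\Yh\xrightarrow{\ \EG\ }\X_\theta(n\delta)\xrightarrow{\ \mathfrak{R}_w\ }\X_{\half}(\gamma)\xrightarrow{\ \Phi\ }\Hilb_K^\nu .
\end{equation}
The chain depends on an element $w$ of the affine symmetric group $\tilde S_l$. Here $\delta=(1,\dots,1)$, $\half=-\frac1{2l}\delta$, $\theta=w^{-1}\cdot(\half)$ and $\gamma=w*n\delta$. The $l$-core $\nu$ is the one with $l$-residue $\gamma-n\delta$, and $K=nl+|\nu|$. The last space is a component of the $\Z/l\Z$-fixed locus in the Hilbert scheme of $K$ points in $\C^2$.

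Baby Verma modules index the $\C^*$-fixed points of $\Yh$ by the set $\PP(l,n)$ of $l$-multipartitions of $n$. Monomial ideals index those of $\Hilb_K^\nu$ by the set $\PP_\nu(K)$ of partitions of $K$ with $l$-core $\nu$. Thus \eqref{chain} yields a bijection
\begin{equation}\label{bij}
\PP(l,n)\longrightarrow\PP_\nu(K).
\end{equation}
Gordon stated a formula for \eqref{bij}. Prze\'zdziecki \cite{Prz} found a gap in the argument and gave the first complete proof. These results are used in work on wreath Macdonald positivity \cite{BF} and on fixed loci in Calogero-Moser spaces \cite{BM}. Our purpose is to give a simpler proof.

\subsection{Main results.}
The four theorems below are Theorems 1.1--1.4 of \cite{Prz}. Our conventions for baby Verma modules and the $\C^*$-action are Gordon's; Remark \ref{rem:conv} treats the opposite choice.

For a partition $\mu$ let $\Res_\mu(t)=\sum_{\square\in\mu}t^{c(\square)}$, where $c(\square)$ is the content. We work with quiver varieties that are quotients by a free action, so that the tautological bundle exists. For a fixed point $p$ we write $\ch(p)$ for the $\C^*$-character of the fibre of this bundle at $p$.

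\begin{theorem}[Theorem \ref{thm:class}]\label{A}
Let $\nu$ be an $l$-core with $l$-residue $\dd_\nu$. For every $\mu\in\PP_{\nu^t}(nl+|\nu|)$, the variety $\X_\theta(n\delta+\dd_\nu)$ has exactly one fixed point $p_\mu$ with $\ch(p_\mu)=\Res_\mu(t)$, and it has no other fixed points. The point $p_\mu$ is represented by the explicit matrices $\mathbf{A}(\mu)$ of \S\ref{ss:matrices}.
\end{theorem}

Write $\quot(\mu)^\flat$ for the $l$-quotient of $\mu$ with its components in reverse order.

\begin{theorem}[Theorem \ref{thm:EG}]\label{B}
Let $\mathbf{h}$ be any smooth parameter and $\mu\in\PP_\varnothing(nl)$. Then $\EG$ takes the fixed point indexed by $\quot(\mu)^\flat$ to $p_\mu$.
\end{theorem}

The simple reflection $\sigma_i\in\tilde S_l$ acts on a partition by adding all addable cells, and deleting all removable cells, whose content is $i$ modulo $l$.

\begin{theorem}[Theorem \ref{thm:refl}]\label{Cthm}
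The reflection functor $\mathfrak{R}_i$ takes $p_\mu$ to $p_{(\sigma_i*\mu^t)^t}$.
\end{theorem}

Together with a statement about $\Phi$, these give the main theorem.

\begin{theorem}[Theorem \ref{thm:main}]\label{D}
We have $\nu=w*\varnothing$, and the maps in \eqref{chain} act on the labels of fixed points by
\[
\begin{array}{ccccccc}
\PP(l,n)&\longrightarrow&\PP_\varnothing(nl)&\longrightarrow&\PP_{\nu^t}(K)&\longrightarrow&\PP_\nu(K)\\
\quot(\mu)^\flat&\longmapsto&\mu&\longmapsto&(w*\mu^t)^t&\longmapsto&w*\mu^t.
\end{array}
\]
\end{theorem}

\subsection{The role of the $q$-hook formula.}
The hard step in \cite{Prz} is Theorem \ref{B}. It is proved in \S\S6--7 of that paper by restricting generic simple modules to a degenerate affine Hecke algebra, comparing Dunkl-Opdam eigenvalues with eigenvalues of explicit matrices, and identifying the latter by an induction on rim-hooks with several cases. A higher-level $q$-hook formula is then deduced from Theorem \ref{B} by comparing characters.

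We reverse this implication. Let $\chi_{\ula}\in\Yh$ be the fixed point indexed by $\ula$, and let $\Delta(\ula)$ be the baby Verma module. Our proof of Theorem \ref{B} consists of three equalities:
\begin{equation}\label{outline}
\ch(\EG(\chi_{\ula}))=\frac{\ch_t\Delta(\ula)^{\Gamma_{n-1}}}{\ch_t\Delta(\ula)^{\Gamma_n}}=\frac{1-t^l}{1-t}\sum_{i=0}^{l-1}t^{-i}\Res_{\lambda^i}(t^l)=\Res_\mu(t),
\end{equation}
where $\ula=\quot(\mu)^\flat$. The first holds because all composition factors of $\Delta(\ula)$ are isomorphic. The second is the classical $q$-hook formula applied to each $\lambda^i$, and we prove that formula in a few lines. The third sorts the beads of an abacus by runner. The argument needs no Hecke algebras, eigenvalue computations or rim-hook induction. The higher-level formula comes out along the way (Corollary \ref{cor:hook}).

\subsection{Relation to earlier work.}
We know of no proof of Theorem \ref{D} other than that of \cite{Prz}, and we owe several ideas to it. The first equality in \eqref{outline} is essentially in \cite[\S8]{Prz}. It rests on Gordon's method for computing graded characters of simple modules \cite{Go1}; see also \cite{Bel,MT}. Following a grading through a reflection functor, and comparing tautological bundles across $\Phi$, are the ideas of \cite[\S\S9--10]{Prz}. We shorten the first of these steps by obtaining the grading from the freeness of the group action.

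The matrices $\mathbf{A}(\mu)$ are due to Wilson \cite{Wil} for $l=1$ and to \cite[\S5]{Prz} in general. We include them to obtain Theorem \ref{A} in full and to show that our labels agree with those of \cite{Prz}. They play no part in computing the bijections. The classical $q$-hook formula is in \cite{Ker,GH,CS}, and the abacus combinatorics is standard \cite{JK,vL}.

What is new is the direct evaluation of the ratio in \eqref{outline} and its use to identify the fixed point. No result of \cite{Prz} is assumed. Sections \ref{s:rca} and \ref{s:qv} are background, and the proofs begin in Section \ref{s:comb}.

\section{Rational Cherednik algebras}\label{s:rca}

This section fixes conventions and states the facts about $\HH$ that we use. We write $\ch_tV$ for the Poincar\'e series of a graded complex vector space $V$.

\subsection{Wreath products.}
Fix $n,l\geq1$ and put $\eta=e^{2\pi\sqrt{-1}/l}$. The group $\Gamma_n$ is generated by the transpositions $s_{i,j}$ and the generators $\epsilon_1,\dots,\epsilon_n$ of its cyclic factors. Let $e_n\in\C\Gamma_n$ be the averaging idempotent, and let $\Gamma_{n-1}$ be the subgroup involving only the indices $2,\dots,n$.

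For $\ula=(\lambda^0,\dots,\lambda^{l-1})\in\PP(l,n)$, the simple module $S(\ula)$ is induced from an outer tensor product of modules over the groups $\Gamma_{|\lambda^i|}$. The $i$-th factor is the Specht module $S^{\lambda^i}$, with each $\epsilon_j$ acting by $\eta^i$. The branching rule \cite[Theorem 10]{Pus} reads
\begin{equation}\label{branch}
S(\ula)|_{\Gamma_{n-1}}\cong\bigoplus_{\uka\uparrow\ula}S(\uka),
\end{equation}
where $\uka\uparrow\ula$ means that $\uka$ is $\ula$ with one cell deleted. We put $\ula^\flat=(\lambda^{l-1},\dots,\lambda^0)$ and write $\ula^t$ for the componentwise transpose.

\subsection{The algebra and its centre.}
Let $\mathbf{h}=(h,H_1,\dots,H_{l-1})\in\Q^l$ and $H_0=-\sum_{m\geq1}H_m$. The group $\Gamma_n$ acts on the free algebra on $x_1,\dots,x_n,y_1,\dots,y_n$: permutations act on the indices, and $\epsilon_i$ multiplies $x_i$ by $\eta$ and $y_i$ by $\eta^{-1}$. The algebra $\HH$ is the quotient of the smash product by the relations $[x_i,x_j]=[y_i,y_j]=0$ and
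\begin{align*}
[x_i,y_j]&=-h\sum_{k=0}^{l-1}\eta^ks_{i,j}\epsilon_i^k\epsilon_j^{-k}\qquad(i\neq j),\\
[x_i,y_i]&=h\sum_{j\neq i}\sum_{k=0}^{l-1}s_{i,j}\epsilon_i^k\epsilon_j^{-k}+\sum_{k,m=0}^{l-1}\eta^{-mk}H_m\epsilon_i^k.
\end{align*}
Our $x_i$ and $y_i$ are respectively the $Y_i$ and $X_i$ of \cite[\S2]{Go2}. We grade $\HH$ by $\deg x_i=-1$, $\deg y_i=1$ and $\deg\Gamma_n=0$. This gives a $\C^*$-action on the spectrum $\Yh$ of the centre. Call $\mathbf{h}$ \emph{smooth} if $\Yh$ is smooth and $h\neq0$. The second condition follows from the first if $n\geq2$, and for $n=1$ the algebra does not depend on $h$.

\subsection{Baby Verma modules.}
The invariant rings $\C[x]^{\Gamma_n}$ and $\C[y]^{\Gamma_n}$ are central in $\HH$. Let $\overline{\mathbb{H}}_{\mathbf{h}}$ be the quotient by the ideal generated by their elements without constant term. Place $S(\ula)$ in degree $0$, let the $x_i$ act on it by zero, and induce to $\overline{\mathbb{H}}_{\mathbf{h}}$. The result is the \emph{baby Verma module} $\Delta(\ula)$. By the PBW theorem \cite[Theorem 1.3]{EG},
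\begin{equation}\label{pbw}
\Delta(\ula)\cong\C[y]^{co\Gamma_n}\otimes S(\ula)
\end{equation}
as graded $\Gamma_n$-modules, where $\C[y]^{co\Gamma_n}$ is the coinvariant algebra.

\begin{theorem}[{\cite[Theorem 1.7]{EG}, \cite[Proposition 4.3, \S5]{Go1}, \cite[\S5]{Go2}}]\label{thm:facts}
Let $\mathbf{h}$ be smooth.
\begin{enumerate}[label=\alph*),font=\textnormal,noitemsep,topsep=3pt]
\item Taking central characters is a bijection from simple $\HH$-modules to closed points of $\Yh$. Every simple module is isomorphic to $\C\Gamma_n$ as a $\Gamma_n$-module.
\item The module $\Delta(\ula)$ is indecomposable, and its head $L(\ula)$ is simple and graded. The $L(\ula)$ are pairwise non-isomorphic, and every simple graded $\overline{\mathbb{H}}_{\mathbf{h}}$-module is a shift of one of them.
\item The central characters $\chi_{\ula}$ of the $L(\ula)$ are precisely the $\C^*$-fixed points of $\Yh$.
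\end{enumerate}
\end{theorem}

\section{Quiver varieties}\label{s:qv}

We now define the quiver varieties in \eqref{chain} and the first two maps.

\subsection{The cyclic quiver.}
Let $\dd=(d_i)_{i\in\Z/l\Z}$ be a dimension vector, let $V=\bigoplus_iV_i$ with $\dim V_i=d_i$, and let $V_\infty$ be a line. A \emph{representation} is a quadruple $\rho=(X,Y,I,J)$ of linear maps
\[
X\colon V_i\to V_{i+1},\qquad Y\colon V_i\to V_{i-1},\qquad I\colon V_0\to V_\infty,\qquad J\colon V_\infty\to V_0 .
\]
The group $G(\dd)=\prod_i\GL(V_i)$ acts by base change, and $\C^*$ acts by $t.\rho=(tX,t^{-1}Y,I,J)$. For $\theta\in\Q^l$, the variety $\X_\theta(\dd)$ is the affine quotient by $G(\dd)$ of the set of solutions of
\begin{equation}\label{moment}
[X,Y]+JI=\bigoplus_i\theta_i\,\mathrm{id}_{V_i}.
\end{equation}

Call $(\theta,\dd)$ \emph{regular} if $G(\dd)$ acts freely on this set. Equivalently, all solutions are simple representations: free actions have closed orbits, and closed orbits consist of semisimple representations. In this case $\X_\theta(\dd)$ is a smooth orbit space. Its \emph{tautological bundle} consists of the $G(\dd)$-orbits $[\rho,v]$ of pairs with $v\in V$, and $\C^*$ acts on it by $t.[\rho,v]=[t.\rho,v]$.

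\subsection{The Etingof-Ginzburg isomorphism.}\label{ss:EG}
Put $\theta=(H_0-h,H_1,\dots,H_{l-1})$. There is a $\C^*$-equivariant isomorphism $\EG\colon\Yh\to\X_\theta(n\delta)$; see \cite[\S11]{EG} and \cite[Theorem 3.10]{Go2}. The pair $(\theta,n\delta)$ is regular exactly when $\mathbf{h}$ is smooth; see \cite[Lemma 4.3]{Go2} and \cite[\S2]{BM}.

For smooth $\mathbf{h}$, the map $\EG$ sends the central character of a simple module $L$ to the representation
\begin{equation}\label{EGrep}
V=L^{\Gamma_{n-1}},\quad V_\infty=L^{\Gamma_n},\quad X=x_1,\quad Y=l^{-1}y_1,\quad I=-nh\,e_n,\quad J=\text{inclusion},
\end{equation}
where $V_i$ is the $\eta^i$-eigenspace of $\epsilon_1$. The scalars are chosen so that the relation for $[x_1,y_1]$ becomes \eqref{moment}; their values will not matter.

\subsection{Reflection functors.}\label{ss:refl}
The group $\tilde S_1$ is trivial. For $l\geq2$, let $(a_{ij})$ be the Cartan matrix of type $\tilde A_{l-1}$. The generator $\sigma_i$ of $\tilde S_l$ acts on parameters by $(\sigma_i\cdot\theta)_j=\theta_j-a_{ij}\theta_i$. It acts on dimension vectors by changing only the $i$-th entry:
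\begin{equation}\label{dimaction}
(\sigma_i*\dd)_i=d_{i-1}+d_{i+1}-d_i+\delta_{i,0}.
\end{equation}

Given a solution of \eqref{moment}, let $T=V_{i-1}\oplus V_{i+1}$, with a third summand $V_\infty$ if $i=0$. Collect the arrows leaving and entering the vertex $i$ into maps
\[
V_i\xrightarrow{\ \psi=(Y,\,-X,\,I)\ }T\xrightarrow{\ \phi=X+Y+J\ }V_i,
\]
omitting $I$ and $J$ if $i\neq0$. Equation \eqref{moment} gives $\phi\psi=\theta_i$. Suppose that $\theta_i\neq0$. The \emph{reflection functor} replaces $V_i$ by $\ker\phi$, the map $\psi$ by the inclusion $\ker\phi\to T$, and the map $\phi$ by $\psi\phi-\theta_i\colon T\to\ker\phi$. It is an equivalence of categories \cite[\S5]{CBH}, so it preserves regularity. It induces a $\C^*$-equivariant isomorphism
\[
\mathfrak{R}_i\colon\X_\theta(\dd)\to\X_{\sigma_i\cdot\theta}(\sigma_i*\dd);
\]
see also \cite[\S3]{Nak}.

\section{Combinatorics}\label{s:comb}

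The proof uses three identities for $\Res_\mu(t)$, all of which are established here.

\subsection{Residues and beads.}
The cell in row $a$ and column $b$ has content $b-a$. Write $\Res_\mu(t)=\sum_jr_j(\mu)t^j$, and note that $\Res_{\mu^t}(t)=\Res_\mu(t^{-1})$. The \emph{$l$-residue} $\dd_\mu\in\Z^l$ has entries $\sum_{j\equiv i}r_j(\mu)$; all congruences are modulo $l$.

The \emph{beads} of $\mu$ are the elements of $B(\mu)=\{\mu_a-a\mid a\geq1\}$. Summing a geometric series along each row gives
\begin{equation}\label{beads}
(1-t^{-1})\Res_\mu(t)=\sum_{a\geq1}(t^{\mu_a-a}-t^{-a})=\sum_{j\in\Z}\big(\one_{j\in B(\mu)}-\one_{j<0}\big)t^j .
\end{equation}
In particular, $\Res_\mu(t)$ determines $\mu$.

\subsection{Cores and quotients.}
For $0\leq i<l$, the \emph{runner} $\{k\mid kl+i\in B(\mu)\}$ equals $B(Q^i)+c_i$ for a unique partition $Q^i$ and integer $c_i$. The $l$-quotient of $\mu$ is $\quot(\mu)=(Q^0,\dots,Q^{l-1})$. The $l$-core $\core(\mu)$ has the same $c_i$ and empty quotient. It is empty exactly when all $c_i$ vanish.

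For each $l$-core $\nu$, the map $\quot\colon\PP_\nu(nl+|\nu|)\to\PP(l,n)$ is bijective, and $\dd_\mu=n\delta+\dd_\nu$ for all $\mu$ in its domain. An $l$-core is determined by its $l$-residue. For these facts see \cite[\S2.7]{JK}. From $B(\mu^t)=\{-1-j\mid j\notin B(\mu)\}$ we also get
\begin{equation}\label{transp}
\core(\mu^t)=\core(\mu)^t,\qquad\quot(\mu^t)=(\quot(\mu)^\flat)^t.
\end{equation}

\begin{lemma}\label{lem:quot}
If $\mu$ has empty $l$-core and $\ula=\quot(\mu)^\flat$, then
\[
\Res_\mu(t)=\frac{1-t^l}{1-t}\sum_{i=0}^{l-1}t^{-i}\Res_{\lambda^i}(t^l).
\]
\end{lemma}

\begin{proof}
We have $kl+i\in B(\mu)$ if and only if $k\in B(Q^i)$, and $kl+i<0$ if and only if $k<0$. Splitting \eqref{beads} according to $j$ modulo $l$ therefore gives
\[
(1-t^{-1})\Res_\mu(t)=(1-t^{-l})\sum_{i=0}^{l-1}t^i\Res_{Q^i}(t^l).
\]
Now replace $i$ by $l-1-i$.
\end{proof}

\subsection{The action of $\tilde S_l$.}
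Let $l\geq2$. Adding a cell of content $j$ moves a bead from $j-1$ to $j$. Hence $B(\sigma_i*\mu)$ arises from $B(\mu)$ by exchanging the positions $j-1$ and $j$ for all $j\equiv i$. This is the action of \cite[\S4]{vL}. It exchanges two runners, shifting each by one step if $i=0$. Therefore
\begin{equation}\label{corequot}
\core(w*\mu)=w*\core(\mu),\qquad\quot(w*\mu)=\mathsf{pr}(w)\cdot\quot(\mu),
\end{equation}
where the homomorphism $\mathsf{pr}\colon\tilde S_l\to S_l$ sends $\sigma_i$ to the transposition of $i-1$ and $i$ in $\Z/l\Z$. In particular, $w$ maps $\PP_\nu(nl+|\nu|)$ bijectively onto $\PP_{w*\nu}(nl+|w*\nu|)$.

\begin{lemma}\label{lem:sigma}
If $j\not\equiv i$ then $r_j(\sigma_i*\mu)=r_j(\mu)$. If $j\equiv i$ then
\[
r_j(\sigma_i*\mu)=r_{j-1}(\mu)+r_{j+1}(\mu)-r_j(\mu)+\delta_{j,0}.
\]
Consequently $\dd_{w*\mu}=w*\dd_\mu$ for all $w\in\tilde S_l$.
\end{lemma}

\begin{proof}
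The first claim is clear. By \eqref{beads}, $\one_{j\in B(\mu)}=r_j(\mu)-r_{j+1}(\mu)+\one_{j<0}$. So for $j\equiv i$, the number of cells of content $j$ changes by
\[
\one_{j-1\in B(\mu)}-\one_{j\in B(\mu)}=r_{j-1}(\mu)-2r_j(\mu)+r_{j+1}(\mu)+\delta_{j,0}.
\]
Summing over $j\equiv i$ yields \eqref{dimaction}.
\end{proof}

\subsection{The $q$-hook formula.}
Let $s_\lambda$ be the Schur function, so that $s_{\lambda/(1)}=\sum_{\kappa\uparrow\lambda}s_\kappa$.

\begin{lemma}[\cite{Ker,GH,CS}]\label{lem:hook}
For every partition $\lambda$,
\[
\frac{s_{\lambda/(1)}(1,q,q^2,\dots)}{s_\lambda(1,q,q^2,\dots)}=(1-q)\Res_\lambda(q).
\]
\end{lemma}

\begin{proof}
Evaluate all symmetric functions at $(1,q,q^2,\dots)$. The complete symmetric functions become $\mathsf{h}_k=\prod_{m=1}^k(1-q^m)^{-1}$ for $k\geq0$, and $\mathsf{h}_k=0$ for $k<0$. Thus $q^k\mathsf{h}_k=\mathsf{h}_k-\mathsf{h}_{k-1}$ for all $k\in\Z$.

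Choose $N$ greater than the number of parts of $\lambda$. Consider the column vectors $u_j=(\mathsf{h}_{\lambda_a-a+j})_{a=1}^N$ and the matrix $D=\diag(q^{\lambda_a-a})_{a=1}^N$. The recurrence says that $Du_j=q^{-j}(u_j-u_{j-1})$. The Jacobi-Trudi identity \cite[I.(5.4)]{Mac} says that
\[
s_\lambda=\det(u_1,u_2,\dots,u_N),\qquad s_{\lambda/(1)}=\det(u_0,u_2,\dots,u_N).
\]
Hence
\[
(\tr D)\,s_\lambda=\sum_{j=1}^N\det(u_1,\dots,Du_j,\dots,u_N)=\Big(\sum_{j=1}^Nq^{-j}\Big)s_\lambda-q^{-1}s_{\lambda/(1)},
\]
because for $j\geq2$ the term $u_{j-1}$ repeats a column. Thus $s_{\lambda/(1)}/s_\lambda=-q\sum_a(q^{\lambda_a-a}-q^{-a})$, and \eqref{beads} finishes the proof.
\end{proof}

\section{$\C^*$-fixed points in quiver varieties}

We explain how to read off the character of a fixed point, and then exhibit a fixed point for each partition.

\subsection{Gradings.}

\begin{definition}
A \emph{grading} of a representation is a $\Z$-grading of each $V_i$ for which $X,Y,I,J$ have degrees $-1,1,0,0$, with $V_\infty$ placed in degree $0$. We write $W_j$ for the degree $j$ part of $V$.
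\end{definition}

Suppose that $\rho$ has trivial stabilizer in $G(\dd)$ and that its orbit $p$ is $\C^*$-fixed. For each $t\in\C^*$ there is a unique $g_\rho(t)\in G(\dd)$ with
\begin{equation}\label{g}
g_\rho(t).(t.\rho)=\rho .
\end{equation}
Since $t.[\rho,v]=[\rho,g_\rho(t)v]$, the map $g_\rho$ is the representation of $\C^*$ on the tautological fibre. So $\ch(p)=\tr g_\rho(t)$.

\begin{lemma}\label{lem:grading}
Let $\rho$ have trivial stabilizer. Its orbit $p$ is $\C^*$-fixed if and only if $\rho$ has a grading. For any grading, $\ch(p)=\ch_tV$ and $W_j\subseteq V_{-j}$.
\end{lemma}

\begin{proof}
A one-parameter subgroup of $G(\dd)$ satisfies \eqref{g} exactly when its weight spaces form a grading. This proves everything except the inclusion. The element acting on each $V_i$ by $\eta^{-i}$ satisfies \eqref{g} for $t=\eta$, so it equals $g_\rho(\eta)$. As $g_\rho(\eta)$ acts on $W_j$ by $\eta^j$, the inclusion follows.
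\end{proof}

\subsection{The matrices $\mathbf{A}(\mu)$.}\label{ss:matrices}
Let $\theta\in\Q^l$, and let $\mu$ have Frobenius form $(a_1>\dots>a_k\mid b_1>\dots>b_k)$. Let $V_\infty=\C$, and let $V$ have a basis of vectors $v_{m,c}\in V_{-c}$, where $1\leq m\leq k$ and $-b_m\leq c\leq a_m$. Symbols $v_{m,c}$ outside this range mean $0$. Put $\beta_{m,c}=\sum_{j=-b_m}^c\theta_{-j}$ and $\beta_m=\beta_{m,a_m}$. Define $\mathbf{A}(\mu)=(X,Y,I,J)$ by
\begin{gather}
Xv_{m,c}=v_{m,c-1},\qquad Iv_{m,c}=\delta_{c,0},\qquad J(1)=\sum_s\beta_sv_{s,0},\notag\\
Yv_{m,c}=\beta_{m,c}\,v_{m,c+1}+\sum_s\big(\one_{s>m}-\one_{c\geq0}\big)\beta_s\,v_{s,c+1}.\label{Ymat}
\end{gather}
In the lexicographically ordered basis these are the matrices of \cite[\S5.2]{Prz}.

\begin{proposition}\label{prop:matrices}
The representation $\mathbf{A}(\mu)$ solves \eqref{moment}, has dimension vector $\dd_{\mu^t}$, and has a grading with $\ch_tV=\Res_\mu(t)$.
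\end{proposition}

\begin{proof}
Give $v_{m,c}$ degree $c$. The cells of the $m$-th diagonal hook of $\mu$ have contents $-b_m,\dots,a_m$, so the last two claims hold.

If $c=a_s$ in \eqref{Ymat}, then $s\geq m$ and the coefficient of $v_{s,c+1}$ is zero. So applying $X$ to \eqref{Ymat} simply replaces each symbol $v_{s,c+1}$ by $v_{s,c}$. Moreover, \eqref{Ymat} remains true for $c=-b_m-1$, where both sides vanish, so it computes $YXv_{m,c}$ in all cases. Subtracting, we get $[X,Y]v_{m,c}=\theta_{-c}v_{m,c}-\delta_{c,0}\sum_s\beta_sv_{s,0}$, which is \eqref{moment}.
\end{proof}

\section{$\C^*$-fixed points under the Etingof-Ginzburg isomorphism}

This section proves \eqref{outline}. The parameter $\mathbf{h}$ is smooth throughout.

\subsection{Reduction to invariant theory.}

\begin{lemma}\label{lem:ratio}
For $\ula\in\PP(l,n)$,
\[
\ch(\EG(\chi_{\ula}))=\frac{\ch_t\Delta(\ula)^{\Gamma_{n-1}}}{\ch_t\Delta(\ula)^{\Gamma_n}}=\frac{\ch_t(\C[y]\otimes S(\ula))^{\Gamma_{n-1}}}{\ch_t(\C[y]\otimes S(\ula))^{\Gamma_n}}.
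\]
\end{lemma}

\begin{proof}
Let $L=L(\ula)$. Shifting its grading so that the line $L^{\Gamma_n}$ lies in degree $0$ gives a grading of the representation \eqref{EGrep}. By Lemma \ref{lem:grading},
\[
\ch(\EG(\chi_{\ula}))=\ch_tL^{\Gamma_{n-1}}\big/\ch_tL^{\Gamma_n}.
\]
Since $\Delta(\ula)$ is finite-dimensional and indecomposable, all its composition factors have the same central character. By Theorem \ref{thm:facts}, its graded composition factors are therefore shifts of $L$. So there is a nonzero Laurent polynomial $m(t)$ with $\ch_t\Delta(\ula)^\Gamma=m(t)\ch_tL^\Gamma$ for every subgroup $\Gamma\subseteq\Gamma_n$. The factor $m(t)$ cancels in the ratio, which proves the first equality.

By Chevalley's theorem, $\C[y]\cong\C[y]^{\Gamma_n}\otimes\C[y]^{co\Gamma_n}$ as graded $\Gamma_n$-modules. The second equality now follows from \eqref{pbw}, as the factor $\ch_t\C[y]^{\Gamma_n}$ cancels too.
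\end{proof}

\begin{lemma}\label{lem:F}
The series $F_{\ula}:=\ch_t(\C[y]\otimes S(\ula))^{\Gamma_n}$ equals $\prod_{i=0}^{l-1}t^{i|\lambda^i|}s_{\lambda^i}(1,t^l,t^{2l},\dots)$.
\end{lemma}

\begin{proof}
This is the usual computation of fake degrees \cite[Theorem 5.3]{Ste}. Let $U_i=y_1^i\C[y_1^l]$, the $\eta^{-i}$-eigenspace of $\epsilon_1$ in $\C[y_1]$, and let $n_i=|\lambda^i|$. By Frobenius reciprocity, the space of invariants is $\bigotimes_i(U_i^{\otimes n_i}\otimes S^{\lambda^i})^{S_{n_i}}$. The $i$-th factor is the Schur functor of shape $\lambda^i$ applied to $U_i$, so its Poincar\'e series is $s_{\lambda^i}(t^i,t^{i+l},t^{i+2l},\dots)$.
\end{proof}

\subsection{The character of the fixed point.}

\begin{theorem}\label{thm:EG}
If $\mu\in\PP_\varnothing(nl)$ and $\ula=\quot(\mu)^\flat$, then $\ch(\EG(\chi_{\ula}))=\Res_\mu(t)$.
\end{theorem}

\begin{proof}
The group $\Gamma_{n-1}$ fixes $y_1$. So by \eqref{branch}, the last numerator in Lemma \ref{lem:ratio} equals $(1-t)^{-1}\sum_{\uka\uparrow\ula}F_{\uka}$. Group the terms according to the component from which the cell is deleted, and apply Lemmas \ref{lem:F}, \ref{lem:hook} and \ref{lem:quot} in turn:
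\begin{align*}
\ch(\EG(\chi_{\ula}))=\frac1{1-t}\sum_{\uka\uparrow\ula}\frac{F_{\uka}}{F_{\ula}}
&=\frac1{1-t}\sum_{i=0}^{l-1}t^{-i}\,\frac{s_{\lambda^i/(1)}(1,t^l,t^{2l},\dots)}{s_{\lambda^i}(1,t^l,t^{2l},\dots)}\\
&=\frac{1-t^l}{1-t}\sum_{i=0}^{l-1}t^{-i}\Res_{\lambda^i}(t^l)=\Res_\mu(t).\qedhere
\end{align*}
\end{proof}

The fake degree polynomial of $\ula\in\PP(l,n)$ is $f_{\ula}=F_{\ula}\prod_{k=1}^n(1-t^{kl})$. The display above thus contains the higher-level $q$-hook formula \cite[Theorem 1.7]{Prz}.

\begin{corollary}\label{cor:hook}
With $\mu$ and $\ula$ as above, $\displaystyle\Res_\mu(t)=\frac{1-t^{nl}}{1-t}\sum_{\uka\uparrow\ula}\frac{f_{\uka}(t)}{f_{\ula}(t)}$.
\end{corollary}

\begin{remark}\label{rem:conv}
In our convention $S(\ula)$ is killed by the generators $x_i$, which act along the arrows $i\to i+1$. One may instead induce from $S(\ula)^*$ with the $y_i$ acting by zero. Call the head of this module $L'(\ula)$. As a graded $\Gamma_n$-module, the induced module is dual to $\Delta(\ula)$. The proof of Lemma \ref{lem:ratio} therefore gives the character $\Res_\mu(t^{-1})=\Res_{\mu^t}(t)$ for the corresponding fixed point. By Theorem \ref{thm:EG} and \eqref{transp},
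\[
L'(\ula)\cong L((\ula^t)^\flat).
\]
This translates all our results into the opposite convention.

The formulas in \cite[Theorems 1.2 and 1.4]{Prz} are those for Gordon's convention, although the definition printed in \cite[\S2.3]{Prz} has the $y_i$ acting by zero. Likewise, the $\C^*$-action in \cite[\S3.2]{Prz} is inverse to Gordon's. Inverting the action keeps the fixed points and replaces $t$ by $t^{-1}$ in their characters.
\end{remark}

\section{$\C^*$-fixed points under reflection functors}

We compute the effect of $\mathfrak{R}_i$ on characters and deduce that characters separate fixed points.

\subsection{The reflected character.}

\begin{theorem}\label{thm:refl}
Let $l\geq2$, let $(\theta,\dd)$ be regular and let $\theta_i\neq0$. If $p\in\X_\theta(\dd)$ is a fixed point with $\ch(p)=\Res_\mu(t)$, then $\ch(\mathfrak{R}_i(p))=\Res_{(\sigma_i*\mu^t)^t}(t)$.
\end{theorem}

\begin{proof}
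Choose a graded representative of $p$. By Lemma \ref{lem:grading}, $W_{-j}\subseteq V_j$ and $\dim W_{-j}=r_j(\mu^t)$. In the notation of \S\ref{ss:refl}, we have $V_i=\bigoplus_{j\equiv i}W_{-j}$ and $T=\bigoplus_{j\equiv i}T_j$. Here $T_j=W_{-(j-1)}\oplus W_{-(j+1)}$, with a third summand $V_\infty$ if $j=0$.

Place $T_j$ in degree $-j$. Then $\psi$ and $\phi$ preserve degrees, and hence so do the maps that replace them. So we get a grading of the reflected representation by replacing $W_{-j}$ with $\ker(\phi\colon T_j\to W_{-j})$ for each $j\equiv i$. Since $\phi\psi=\theta_i\neq0$, the map $\phi$ is onto, and this kernel has dimension
\[
r_{j-1}(\mu^t)+r_{j+1}(\mu^t)+\delta_{j,0}-r_j(\mu^t).
\]
By Lemma \ref{lem:sigma}, the new degree $-j$ part has dimension $r_j(\sigma_i*\mu^t)$ for every $j\in\Z$. Now apply Lemma \ref{lem:grading}.
\end{proof}

\subsection{Classification of fixed points.}

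\begin{theorem}\label{thm:class}
Let $\nu$ be an $l$-core, let $\dd=n\delta+\dd_\nu$, and let $(\theta,\dd)$ be regular. Then $\ch$ is a bijection from $\X_\theta(\dd)^{\C^*}$ onto $\{\Res_\mu(t)\mid\mu\in\PP_{\nu^t}(nl+|\nu|)\}$. The fixed point $p_\mu$ with character $\Res_\mu(t)$ is the orbit of $\mathbf{A}(\mu)$.
\end{theorem}

\begin{proof}
The second claim follows from the first and Proposition \ref{prop:matrices}. For $\nu=\varnothing$, the first claim follows from \S\ref{ss:EG} and Theorems \ref{thm:facts} and \ref{thm:EG}. By Theorem \ref{thm:refl} and \eqref{corequot}, it passes from $(\sigma_i\cdot\theta,\sigma_i*\dd)$ to $(\theta,\dd)$ whenever $\theta_i\neq0$. So it suffices, for $\nu\neq\varnothing$, to find $i$ with $|\sigma_i*\nu|<|\nu|$ and $\theta_i\neq0$.

Let $i$ be the content modulo $l$ of a removable cell of $\nu$. The runners of a core are half-lines, so $\nu$ has no addable cell of content $i$ modulo $l$. Thus $|\sigma_i*\nu|<|\nu|$, which by \eqref{dimaction} means that $\dim T<2d_i$. Take any solution of \eqref{moment}; one exists by Proposition \ref{prop:matrices}. It is simple, so $\psi$ is injective and $\phi$ is surjective. As $\dim T<2d_i$, the composite $\phi\psi=\theta_i$ cannot vanish.
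\end{proof}

Theorems \ref{thm:EG} and \ref{thm:refl} now give Theorems \ref{B} and \ref{Cthm}.

\section{Connection to the Hilbert scheme}

It remains to treat the last map in \eqref{chain} and assemble the results.

\subsection{The maps.}
Fix $w\in\tilde S_l$. Put $\theta=w^{-1}\cdot(\half)$ and $\gamma=w*n\delta$, and let $\mathbf{h}$ correspond to $\theta$ as in \S\ref{ss:EG}. Lemma \ref{lem:sigma} gives $\gamma=n\delta+\dd_{w*\varnothing}$. So the core attached to $\gamma$ is $\nu=w*\varnothing$. Put $K=nl+|\nu|$.

Each coordinate of each vector in $\tilde S_l\cdot(\half)$ is the pairing of $\half$ with a root, and so is nonzero. A reduced expression $w=\sigma_{i_1}\cdots\sigma_{i_m}$ therefore defines $\mathfrak{R}_w=\mathfrak{R}_{i_1}\circ\dots\circ\mathfrak{R}_{i_m}$. The pair $(\half,\gamma)$ is regular, because on a composition factor not involving $V_\infty$ the commutator $[X,Y]$ would have negative trace. Hence all the pairs along the way are regular, and $\mathbf{h}$ is smooth.

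The GIT quotient $\M(\gamma)$ is the space of orbits of representations with $[X,Y]=0$ and $I=0$ for which the image of $J$ generates $V$. These have trivial stabilizers. Sending such a representation to the ideal $\{f\in\C[z_1,z_2]\mid f(Y,X)J=0\}$ identifies $\M(\gamma)$ with $\Hilb_K^\nu$ \cite[Lemma 7.8]{Go2}. Here the generator of $\Z/l\Z$ multiplies $z_1$ by $\eta^{-1}$ and $z_2$ by $\eta$.

For $\kappa\in\PP_\nu(K)$, let $I_\kappa$ be the ideal spanned by the monomials $z_1^{a-1}z_2^{b-1}$ with $(a,b)\notin\kappa$. The corresponding representation is $V=\C[z_1,z_2]/I_\kappa$ with $X=z_2$ and $Y=z_1$. It has dimension vector $\dd_\kappa=\gamma$, and it is graded by $\deg z_1=1$ and $\deg z_2=-1$. By Lemma \ref{lem:grading}, it defines a fixed point with
\begin{equation}\label{monomial}
\ch(I_\kappa)=\sum_{(a,b)\in\kappa}t^{a-b}=\Res_{\kappa^t}(t).
\end{equation}

Finally we recall the rotation from \cite[\S\S3.3--3.8]{Go2}. Choose Hermitian metrics on the $V_i$ and on $V_\infty$, and let $U(\gamma)\subset G(\gamma)$ be the unitary subgroup. The space of representations is a module over the quaternions, with
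\[
\mathbf{j}(X,Y,I,J)=(Y^\dagger,-X^\dagger,-J^\dagger,I^\dagger).
\]
There are level sets $N$ and $N'$ of the hyper-K\"ahler moment map, stable under $U(\gamma)$ and $U(1)$, such that passing to $G(\gamma)$-orbits gives bijections $N/U(\gamma)\to\M(\gamma)$ and $N'/U(\gamma)\to\X_{\half}(\gamma)$. Multiplication by a certain unit quaternion $u$ maps $N$ onto $N'$. By definition, $\Phi^{-1}$ is the induced map on quotients.

\begin{lemma}\label{lem:rot}
For $\kappa\in\PP_\nu(K)$ we have $\Phi(p_{\kappa^t})=I_\kappa$.
\end{lemma}

\begin{proof}
Let $\rho\in N$ represent $I_\kappa$, and let $|t|=1$. Then $t.\rho\in N$ represents the same point, so $g_\rho(t)\in U(\gamma)$. The formula for $\mathbf{j}$ shows that it commutes with $U(\gamma)$ and with $U(1)$. Hence so does $u$, and multiplying \eqref{g} by $u$ gives $g_\rho(t).(t.u\rho)=u\rho$.

Thus $\Phi^{-1}(I_\kappa)$ is fixed by $U(1)$, and so by its Zariski closure $\C^*$. Moreover $g_{u\rho}=g_\rho$ on $U(1)$, so the two fixed points have the same character. Now use \eqref{monomial} and Theorem \ref{thm:class}.
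\end{proof}

\subsection{The bijection.}

\begin{theorem}\label{thm:main}
We have $\nu=w*\varnothing$. For every $\mu\in\PP_\varnothing(nl)$, the maps in \eqref{chain} act by
\[
\chi_{\quot(\mu)^\flat}\ \longmapsto\ p_\mu\ \longmapsto\ p_{(w*\mu^t)^t}\ \longmapsto\ I_{w*\mu^t}.
\]
Moreover, $\quot(w*\mu^t)=\mathsf{pr}(w)\cdot\quot(\mu^t)$.
\end{theorem}

\begin{proof}
The first claim was shown above, and the last is \eqref{corequot}. By Theorem \ref{thm:class}, fixed points are determined by their characters. The three arrows are then given by Theorem \ref{thm:EG}, by Theorem \ref{thm:refl} applied to $\sigma_{i_m},\dots,\sigma_{i_1}$ in turn, and by Lemma \ref{lem:rot}.
\end{proof}

Define $\tau_w\colon\PP(l,n)\to\PP_\nu(K)$ by $\tau_w(\quot(\mu))=w*\mu$ for $\mu\in\PP_\varnothing(nl)$.

\begin{corollary}
The bijection \eqref{bij} sends $\ula$ to $\tau_w(\ula^t)$.
\end{corollary}

\begin{proof}
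If $\ula=\quot(\mu)^\flat$, then $\ula^t=\quot(\mu^t)$ by \eqref{transp}. Hence $\tau_w(\ula^t)=w*\mu^t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bel} G. Bellamy, \emph{On singular Calogero-Moser spaces}, Bull. Lond. Math. Soc. 41 (2009), 315--326.

\bibitem{BF} R. Bezrukavnikov and M. Finkelberg, \emph{Wreath Macdonald polynomials and the categorical McKay correspondence}, Camb. J. Math. 2 (2014), 163--190.

\bibitem{BM} C. Bonnaf\'e and R. Maksimau, \emph{Fixed points in smooth Calogero-Moser spaces}, Ann. Inst. Fourier 71 (2021), 643--678.

\bibitem{CS} X. Chen and R. P. Stanley, \emph{A formula for the specialization of skew Schur functions}, Ann. Comb. 20 (2016), 539--548.

\bibitem{CBH} W. Crawley-Boevey and M. P. Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. 92 (1998), 605--635.

\bibitem{EG} P. Etingof and V. Ginzburg, \emph{Symplectic reflection algebras, Calogero-Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002), 243--348.

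\bibitem{GH} A. M. Garsia and M. Haiman, \emph{A random $q,t$-hook walk and a sum of Pieri coefficients}, J. Combin. Theory Ser. A 82 (1998), 74--111.

\bibitem{Go1} I. Gordon, \emph{Baby Verma modules for rational Cherednik algebras}, Bull. London Math. Soc. 35 (2003), 321--336.

\bibitem{Go2} I. Gordon, \emph{Quiver varieties, category $\mathcal{O}$ for rational Cherednik algebras, and Hecke algebras}, Int. Math. Res. Pap. (2008), Art. ID rpn006; arXiv:math/0703150.

\bibitem{JK} G. James and A. Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem{Ker} S. Kerov, \emph{A $q$-analog of the hook walk algorithm for random Young tableaux}, J. Algebraic Combin. 2 (1993), 383--396.

\bibitem{vL} M. A. A. van Leeuwen, \emph{Edge sequences, ribbon tableaux, and an action of affine permutations}, European J. Combin. 20 (1999), 179--195.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

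\bibitem{MT} D. Mathi\"a and U. Thiel, \emph{Wreath Macdonald polynomials at $q=t$ as characters of rational Cherednik algebras}, arXiv:2112.10604.

\bibitem{Nak} H. Nakajima, \emph{Reflection functors for quiver varieties and Weyl group actions}, Math. Ann. 327 (2003), 671--721.

\bibitem{Prz} T. Prze\'zdziecki, \emph{The combinatorics of $\C^*$-fixed points in generalized Calogero-Moser spaces and Hilbert schemes}, J. Algebra 556 (2020), 936--992; arXiv:1610.03920.

\bibitem{Pus} I. A. Pushkarev, \emph{On the representation theory of wreath products of finite groups and symmetric groups}, J. Math. Sci. 96 (1999), 3590--3599.

\bibitem{Ste} J. R. Stembridge, \emph{On the eigenvalues of representations of reflection groups and wreath products}, Pacific J. Math. 140 (1989), 353--396.

\bibitem{Wil} G. Wilson, \emph{Collisions of Calogero-Moser particles and an adelic Grassmannian}, Invent. Math. 133 (1998), 1--41.

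\end{thebibliography}

\end{document}
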